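\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZA}{\mathcal{Z}_A}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Pl}{Pl}

\title{Subword order and Martin boundary for an arbitrary alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tarrago proved that the limit of a long word in the Martin compactification of the subword order on two letters is given by its paintbox, so that the Martin and minimal boundaries coincide. We study the same problem for an alphabet of any size $q$. Along a uniform path ending at a word $w$, the paintbox at level $k$ is at expected distance $O(k^{-1/2})$ from that of $w$, uniformly in $w$ and $q$. Hence every point of the Martin boundary has a deterministic paintbox; for $q=2$ this gives Tarrago's theorem. For every $q\geq3$ the two boundaries differ. We then find the exact form, for $q$ letters, of the convergence to the Plancherel measure. If all letters occur in every factor of length $L$ of a word of length $n$, the worst-case distance to this measure at a fixed level has order $\min(1,Ln^{-1/(q-1)})$.
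\end{abstract}

\section*{Introduction}

Fix a finite alphabet $A$ with $q\geq2$ letters. The words in $A$ are the vertices of a graded graph $\ZA$, in which $v$ is joined to $w$ by a simple edge if $v$ is obtained by deleting one letter of $w$. This is the Hasse diagram of the subword order. To describe its Martin boundary is to describe the first steps of a uniformly random path from the empty word to a long prescribed word.

For $q=2$, the graph is the graph of zigzag diagrams. Viennot \cite{V} identified its paths with permutations, the endpoint of a path being the descent word. Gnedin and Olshanski \cite{GO} parametrized its minimal boundary by oriented paintboxes, which are pairs of disjoint open subsets of $]0,1[$. They conjectured that a sequence of words converges in the Martin topology as soon as its rescaled runs converge to a paintbox. Tarrago \cite{T} proved this conjecture, using his estimates \cite{T2} on permutations with a given descent set. In particular, long binary words converge to the Plancherel measure exactly when their runs are of negligible length. The semifinite harmonic functions on this graph were later classified by Safonkin \cite{S}.

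These works rely on descents of permutations and on quasisymmetric functions, and both are tied to two letters. If each edge is weighted by the number of ways to perform the deletion, a random path erases uniformly chosen letters. The boundary is then known for any alphabet through exchangeability: see Gerstenberg \cite{Ge}, and Choi and Evans \cite{CE} for a related chain. With simple edges the erased letter is not uniform, and we know of no earlier result on the Martin boundary of $\ZA$ for $q\geq3$.

We prove three results, which show how the main theorem of \cite{T} extends to all alphabets:
\begin{itemize}
\item the paintbox of a word is preserved along a uniform path, with an optimal error bound valid for all words, levels and alphabets. For $q=2$ this gives a short new proof of the conjecture of Gnedin and Olshanski;
\item the Martin boundary equals the minimal boundary if and only if $q=2$;
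\item words of length $n$ in which each letter occurs with gaps $o(n^{1/(q-1)})$ converge to the Plancherel measure. This condition is sharp for every $q$, and for $q\geq3$ we obtain the exact order of the error at each fixed level.
\end{itemize}

Section \ref{s:prob} fixes the notation and Section \ref{s:res} states the results. Section \ref{s:lab} encodes paths by labellings. The first two results are proved in Sections \ref{s:paint} and \ref{s:three}, and the third in Sections \ref{s:first} to \ref{s:opt}. One approximation argument is postponed to the Appendix.

\section{Probability on the subword graph}\label{s:prob}

\subsection{Martin boundary}
The graph $\ZA$ is rooted at the empty word and graded by the length $|w|$. Let $d(v,w)$ be the number of paths from $v$ to $w$, let $d(w)=d(\emptyset,w)$, and let $K_v(w)=d(v,w)/d(w)$ be the Martin kernel. We write $(W_0,W_1,\ldots)$ for a path from the root and $\PP_w$ for the uniform measure on paths ending at $w$. Under $\PP_w$, any given initial path ending at $v$ has probability $K_v(w)$. A Gibbs measure is a law on infinite paths under which, given $W_k$, the first $k$ steps have law $\PP_{W_k}$.

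A sequence of words $w_n$ of diverging length converges to a Gibbs measure $\omega$ if, for each $k$, the law of the first $k$ steps under $\PP_{w_n}$ converges to their law under $\omega$. These limits form the Martin boundary $\partial_M\ZA$. Together with the words, they form a compact metrizable space $\hat{\mathcal Z}_A$. The minimal boundary $\partial_{\min}\ZA$ is the set of extreme Gibbs measures.

\begin{thm}[{\cite{D}; see \cite[Theorem 1.3]{T}}]\label{t:doob}
We have $\partial_{\min}\ZA\subset\partial_M\ZA$. Every Gibbs measure $\omega$ is a unique mixture of extreme ones. Under $\omega$, the words $W_k$ converge almost surely to a point of $\partial_{\min}\ZA$, whose law is the mixing measure.
\end{thm}

A word of length $k$ has $q+(q-1)k$ successors. Each is obtained exactly once by inserting either any letter in front, or a letter different from its left neighbour elsewhere. Choosing a uniform successor at each step therefore defines a Gibbs measure. We call it the Plancherel measure and denote it by $\Pl_A$.

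\subsection{Coloured paintboxes}
A coloured paintbox is a family $U=(U_a)_{a\in A}$ of disjoint open subsets of $]0,1[$. These families form a compact space $\mathcal U_A$ for the distance
\[
\dist(U,V)=\max_{a\in A}d_{\mathrm{Haus}}\big([0,1]\setminus U_a,[0,1]\setminus V_a\big).
\]
A factor of a word is a block of consecutive letters, and a run is a maximal constant factor. The paintbox $g(w)$ of a word of length $n$ is defined as follows: a run of letters $a$ at the positions $i+1,\ldots,j$ gives the component $]i/n,j/n[$ of $g(w)_a$.

\begin{thm}[{\cite[Propositions 34 and 36, Theorem 44]{GO}}]\label{t:GO}
For $q=2$ there is a homeomorphism $\Phi:\mathcal U_A\to\partial_{\min}\ZA$ such that $g(W_k)\to U$ almost surely under $\Phi(U)$. The empty paintbox corresponds to $\Pl_A$.
\end{thm}

\section{Summary of the results}\label{s:res}

\subsection{The paintbox of a boundary point}

\begin{thm}\label{t:shape}
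There is an absolute constant $C$ such that, for every finite alphabet $A$, every word $w$ and every $1\leq k\leq|w|$,
\begin{equation}\label{e:shape}
\EE_w\dist\big(g(W_k),g(w)\big)\leq\frac{C}{\sqrt k}.
\end{equation}
The map $g$ extends continuously to $\hat{\mathcal Z}_A$, and $g(W_k)\to g(\omega)$ almost surely under every $\omega\in\partial_M\ZA$.
\end{thm}

The order $k^{-1/2}$ is attained by $w=a^kb^k$, for which the number of letters $a$ in $W_k$ is hypergeometric. Proposition \ref{p:coupling} describes the fluctuations more precisely. The case of two letters yields \cite[Theorem 2.4]{T}.

\begin{cor}[Tarrago]\label{c:T}
Let $q=2$. If $|w_n|\to\infty$ and $g(w_n)\to U$, then $w_n\to\Phi(U)$. Thus $\partial_M\ZA=\partial_{\min}\ZA$.
\end{cor}

\subsection{Comparison of the two boundaries}

\begin{thm}\label{t:diff}
Let $q\geq3$. A single fibre of $g$ in $\partial_M\ZA$ contains all convex combinations of $q-1$ mutually singular Gibbs measures. In particular $\partial_M\ZA\neq\partial_{\min}\ZA$. Moreover, $\partial_{\min}\ZA$ is not closed.
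\end{thm}

A geometric realization in the sense of \cite{T} identifies the minimal boundary with a compact space. Hence $\ZA$ has one if and only if $q=2$.

\subsection{Convergence to the Plancherel measure}
Call a word $L$-dense if each of its factors of length $L$ contains all letters of $A$. Let $\TV_k$ be the total variation distance between the laws of the first $k$ steps.

\begin{thm}\label{t:pl}
Let $q\geq3$. There are $c,C>0$, depending only on $q$, such that for $L\geq2q-1$ and $1\leq k\leq n$,
\[
c\min\Big(1,\frac{L}{n^{1/(q-1)}}\Big)\leq\max_w\TV_k(\PP_w,\Pl_A)\leq(Ck)^k\frac{L}{n^{1/(q-1)}},
\]
where the maximum is over the $L$-dense words of length $n$.
\end{thm}

Consequently, all sequences of $L_n$-dense words of length $n$ converge to $\Pl_A$ if and only if
\[
L_n=o\big(n^{1/(q-1)}\big).
\]
For $q=2$, the same equivalence is the case of the empty paintbox in Tarrago's theorem. We have not optimized the dependence on $k$ in Theorem \ref{t:pl}. We also do not obtain a parametrization of the fibres of $g$ for $q\geq3$, which a complete description of the two boundaries would require.

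\subsection{Sketch of the proofs}
Theorem \ref{t:shape} comes from the fact that cutting a word between two different letters changes the number of paths only by a polynomial factor.

For Theorem \ref{t:pl}, we follow the probability $\delta_a(w)$ that some word of the path begins with $a$. An exact identity shows that the letters of $W_k$ can be exchanged when these probabilities are close to $1$. In an $L$-dense word, $\delta_a$ is at least $1/L$ at length $L$. It then grows at least like $n^{1/(q-2)}$, so it is of order $1$ at length $L^{q-1}$. Beyond that length, $1-\delta_a$ decays like $n^{-1/(q-1)}$. An explicit periodic word achieves these rates.

\section{Paths and labellings}\label{s:lab}

Let $w=w_1\cdots w_n$. The positions $1,\ldots,n$ are called sites, and $w_{<z}$, $w_{>z}$ are the factors on the two sides of the site $z$. A labelling assigns the labels $1,\ldots,n$ bijectively to the sites. It defines a path, whose word $W_k$ is read on the sites with label at most $k$.

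The \emph{parent} of a site is the nearest site on its left with a smaller label. A site without a parent is a \emph{record}. A labelling is \emph{admissible} if no site carries the same letter as its parent.

The predecessors of a word are obtained, each exactly once, by deleting the first letter of a run. This is a usual way to label chains in the subword order (compare \cite{B}). It shows that each path to $w$ comes from exactly one admissible labelling, and we identify the two. In an admissible labelling, the labels decrease along each run, and their relative order on any factor is admissible. Some $W_k$ begins with $a$ if and only if some record carries $a$.

The next lemma is the analogue of the conditioning on the smallest values used in \cite{T}.

\begin{lem}\label{l:markov}
Condition $\PP_w$ on the positions of the labels $1,\ldots,k$, and call gaps the maximal intervals of remaining sites. The relative orders in the gaps are independent. The remaining labels are shared among the gaps uniformly, and independently of these orders. The order in a gap is uniform among the admissible ones in which no record carries the letter just left of the gap, if there is such a letter.
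\end{lem}
\begin{proof}
The parent of a site in a gap lies in that gap, unless the site is a record of the gap. In that case its parent is the site just left of the gap, if there is one.
\end{proof}

An integer $0\leq j\leq n$ is a \emph{break} of $w$ if $j\in\{0,n\}$ or $w_j\neq w_{j+1}$.

\begin{lem}\label{l:split}
Let $w=uv$. Then $d(w)\leq\binom{n}{|u|}d(u)d(v)$. If $|u|$ is a break, then $\binom{n}{|u|}d(u)d(v)\leq n^2d(w)$.
\end{lem}
\begin{proof}
The product counts the labellings that are admissible on $u$ and on $v$, which gives the first inequality. For the second we may assume that $u=u'a$ and $v=bv'$ with $a\neq b$. Start with $\emptyset,a,ab$, and then grow $u'$ on the left and $v'$ on the right along arbitrary paths, shuffled in any way.

The resulting paths are distinct. Indeed, a step on the left of a word $u''abv''$ puts $a$ at the position $|u''|+2$, while a step on the right leaves $b$ there. Hence $d(w)\geq\binom{n-2}{|u'|}d(u')d(v')$. We conclude with $d(u)\leq|u|d(u')$ and $d(v)\leq|v|d(v')$.
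\end{proof}

\begin{lem}\label{l:run}
If $w$ begins with $a^m$, then $W_1,\ldots,W_n$ all begin with $a$ with probability at least $m/n$.
\end{lem}
\begin{proof}
There are $d(w_{>1})$ such paths. This is also the number of admissible labellings with the label $n$ at the site $1$. Fix the relative order on $w_{>m}$, and let $t$ be the largest rank of one of its records carrying $a$, with $t=0$ if there is none. The labels of the first $m$ sites then form a uniform $m$-subset of $\{t+1,\ldots,n\}$, written in decreasing order. This subset contains $n$ with probability at least $m/n$.
\end{proof}

\section{The paintbox of a random subword}\label{s:paint}

In this section all constants are absolute. For a set $\Sigma$ of $k$ sites, let $g(w,\Sigma)$ be the paintbox obtained from $g(w)$ by moving each endpoint $j/n$ to $|\Sigma\cap[1,j]|/k$.

\begin{prop}\label{p:coupling}
Let $n=|w|\geq2$. One can couple $\PP_w$ with sets $\Sigma_1\subset\cdots\subset\Sigma_n$, where $\Sigma_k$ is a uniform set of $k$ sites, so that with probability at least $1-C/n$,
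\[
\dist\big(g(W_k),g(w,\Sigma_k)\big)\leq\frac{C\log^2n}{k}\qquad\text{for all }1\leq k\leq n.
\]
\end{prop}
\begin{proof}
Let $S_k$ be the set of sites with label at most $k$. Put $N_k(j)=|S_k\cap[1,j]|$ and $\Lambda=12\log n$.

\emph{Step 1: breaks stay close to breaks.} Fix a break $j$. A lift of a path to $w$ is a labelling which defines this path and is admissible on both sides of $j$. Equivalently, it is a choice of a cut in each $W_k$, equal to $j$ in $W_n$, such that each step inserts a letter on one side of the cut. By Lemma \ref{l:split}, the mean number of lifts under $\PP_w$ is at most $n^2$.

Construct a lift backwards. There are two choices for the cut in $W_{k-1}$ when the cut in $W_k$ is interior to the run being shortened, and one choice otherwise. The distance from the cut to the nearest break can decrease only at a step with two choices, and then by at most one. So if this distance is $D$ at some time in some lift, the path has at least $2^D$ lifts.

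The cuts $N_k(j)$ form a lift. By Markov's inequality, outside an event of probability $(n+1)n^22^{-\Lambda}$, each $N_k(j)$ with $j$ a break of $w$ is within $\Lambda$ of a break of $W_k$. Now $g(w,S_k)$ is obtained from $g(W_k)$ by removing the points $N_k(j)/k$. Therefore
\begin{equation}\label{e:step1}
\dist\big(g(W_k),g(w,S_k)\big)\leq\Lambda/k\qquad\text{for all }k.
\end{equation}

\emph{Step 2: labels between two breaks.} Let $i<j$ be breaks. Among the labellings admissible on the three pieces cut by $i$ and $j$, a proportion at least $n^{-4}$ is admissible on $w$, by Lemma \ref{l:split}. For a uniform labelling of the first kind, the labels of $]i,j]$ form a uniform subset. If $j-i\geq\Lambda n/m$, this subset avoids $[1,m]$ with probability at most $e^{-\Lambda}$. If $j-i\leq\Lambda n/m$, it has at least $t$ points in $[1,2m]$ with probability at most $(2\Lambda)^t/t!$.

A union bound shows that, with probability at least $1-C/n$, for all breaks $i<j$ and all $m\leq n$,
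\begin{align}
j-i\geq\Lambda n/m&\ \Longrightarrow\ N_m(j)>N_m(i),\label{e:hit}\\
j-i\leq\Lambda n/m&\ \Longrightarrow\ N_k(j)-N_k(i)\leq15\Lambda\quad\text{for }k\leq\min(2m,n).\label{e:few}
\end{align}
On this event, for each break $j$ and each $m$, there is a break $z\in[j-\Lambda n/m,j]$ that belongs to $S_m\cup\{0\}$. If $j\leq\Lambda n/m$, take $z=0$. Otherwise let $i$ be the largest break not exceeding $j-\Lambda n/m$. By \eqref{e:hit}, some site of $]i,j]$ is in $S_m$. The last site $z$ of its run is also in $S_m$, and it has the required properties.

\emph{Step 3: the coupling.} At time $k$, choose a uniform site in the gap that receives the label $k+1$. Let $r_k$ be its rank among the sites outside $S_k$. By Lemma \ref{l:markov}, the $r_k$ are independent and uniform on $\{1,\ldots,n-k\}$. Starting from $\Sigma_0=\emptyset$, obtain $\Sigma_{k+1}$ by adding the $r_k$-th site outside $\Sigma_k$. These sets are uniform. With probability at least $1-C/n$, the numbers $N'_k(j)=|\Sigma_k\cap[1,j]|$ also satisfy \eqref{e:few}.

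Let $z\in S_m\cup\{0\}$. At each time $k\geq m$, both $z-N_k(z)$ and $z-N'_k(z)$ are updated by the map $y\mapsto y-\one_{r_k\leq y}$, which is $1$-Lipschitz on the integers. So $|N_k(z)-N'_k(z)|$ does not increase after time $m$.

Let $D_k$ be the maximum of $|N_k(j)-N'_k(j)|$ over the breaks $j$. Step 2 gives $D_k\leq D_m+15\Lambda$ for $m\leq k\leq2m$. Since $D_1\leq1$, we get $D_k\leq C\log^2n$. Finally $\dist(g(w,S_k),g(w,\Sigma_k))\leq D_k/k$, and we conclude with \eqref{e:step1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:shape}]
We may assume $k\geq2$. The process $j\mapsto(N'_k(j)-kj/n)/(n-j)$ is a martingale. Doob's inequality on $j\leq n/2$, together with symmetry, gives $\EE\max_j|N'_k(j)/k-j/n|\leq C/\sqrt k$. With Proposition \ref{p:coupling}, this proves \eqref{e:shape} when $n\leq k^2$. In general, apply this case between the successive levels $\min(n,k^{2^i})$, $i\geq0$, conditionally on the word at the upper level. The errors add up to $O(k^{-1/2})$.

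Let $w_n\to\omega\in\partial_M\ZA$. Any limit point $U$ of $g(w_n)$ satisfies $\EE_\omega\dist(g(W_k),U)\leq C/\sqrt k$ for all $k$. Thus $U$ depends only on $\omega$, and we call it $g(\omega)$. The map $g$ has a limit at each boundary point, so this extension is continuous. By Theorem \ref{t:doob} and continuity, $g(W_k)$ converges almost surely under $\omega$, and the limit must be $g(\omega)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:T}]
Write a limit point of $(w_n)$ as $\omega=\int\Phi(V)\,\lambda(dV)$. By Theorem \ref{t:GO}, the limit of $g(W_k)$ under $\omega$ has law $\lambda$. By Theorem \ref{t:shape}, it equals $U$. Hence $\omega=\Phi(U)$.
\end{proof}

\section{Martin boundary for at least three letters}\label{s:three}

Fix $a\in A$. For $b\neq a$, let $\omega_b$ be the limit of $a^mba^m$, which exists by Corollary \ref{c:T}. Its paintbox has $U_a=\,]0,\frac12[\,\cup\,]\frac12,1[$ and is the same for all $b$. This differs from the paintbox of $a^k$, so the letter $b$ appears almost surely under $\omega_b$. Hence the $q-1$ measures $\omega_b$ are mutually singular.

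\begin{lem}\label{l:sep}
Consider words $w=a^iva^j$ of length $n\to\infty$, where $v$ is nonempty and does not contain $a$. Suppose that $i/n$ and $j/n$ tend to $1/2$, and that $\PP_v(W_1=b)\to p_b$ for each $b\neq a$. Then $w\to\sum_bp_b\omega_b$.
\end{lem}
\begin{proof}
A path to $w$ induces a path to $v$. It also induces a path to the binary word $a^i{\star}a^j$, where $\star$ stands for the whole middle block. If $\star$ appears at step $\tau$ of the latter path, the pair comes from exactly $\binom{n-\tau}{|v|-1}$ paths to $w$. These correspond to the choice of the times of the last $|v|-1$ steps inside $v$.

The two induced paths are therefore independent. The first has law $\PP_v$. The second has law $\PP_{a^i\star a^j}$ biased by the weight $\binom{n-\tau}{|v|-1}/\binom{n-1}{|v|-1}$. This weight lies in $[0,1]$ and tends to $1$ for fixed $\tau$, because $|v|=o(n)$. The time $\tau$ is tight under $\PP_{a^i\star a^j}$, since it is finite under the limit measure. So the bias vanishes in the limit. Finally, the probability that a second letter of $v$ appears before a fixed time tends to $0$.
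\end{proof}

\begin{proof}[Proof of Theorem \ref{t:diff}]
If $v$ consists of one run $b^{m_b}$ for each $b\neq a$, then $\PP_v(W_1=b)=m_b/|v|$. By Lemma \ref{l:sep}, all convex combinations of the $\omega_b$ belong to $\partial_M\ZA$, and they have the same paintbox.

Now take three distinct letters $a,b,b'$. For fixed $N$, consider a limit point of $a^{mN}b^mb'^ma^{mN}$ as $m\to\infty$. Under it, almost surely, each $W_k$ has the form $a^ib^lb'^{l'}a^j$ and $g(W_k)\to g(a^Nbb'a^N)$. Some extreme component $\omega^N$ has the same properties. By Theorem \ref{t:doob}, $\omega^N$ is a limit of such words in which $(i:l:l':j)$ tends to $(N:1:1:N)$. Choose one of these words $u_N$ sufficiently far along the sequence, and within $1/N$ of $\omega^N$ for a fixed metric on $\hat{\mathcal Z}_A$. Lemma \ref{l:sep} gives $u_N\to\frac12(\omega_b+\omega_{b'})$. The extreme measures $\omega^N$ have the same limit, which is not extreme.
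\end{proof}

\section{Combinatorics of the first letter}\label{s:first}

From now on $q\geq3$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $q$ and may change from line to line. We put $\ell(w)=|w|+1$.

\subsection{Exact identities}
Let $\mu_a(w)=\PP_w(W_1=a)$. Let $\delta_a(w)$ be the probability that some $W_k$ begins with $a$, and let $h_a=1-\delta_a$. For the empty word, $\mu_a=\delta_a=0$. Let $Z$ be the site with label $1$.

A tilde denotes the mirror notion. Thus $\tilde\delta_a=1-\tilde h_a$ is the probability that some $W_k$ ends with $a$, and $\tilde Z$ is the site with label $1$ when paths are encoded by deleting the last letters of runs. For a function $F$ on words, set
\[
\cL_aF(w)=\EE_w\big[F(w_{<Z});W_1=a\big],\qquad
\cR_aF(w)=\EE_w\big[F(w_{>\tilde Z});W_1=a\big].
\]
Both are $0$ at the empty word. Let $\cL=\sum_a\cL_a$ and $\cR=\sum_a\cR_a$.

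\begin{prop}\label{p:id}
Let $w$ have length $n\geq1$, and let $a,b\in A$.
\begin{enumerate}
\item[(i)] $\EE_w[n/Z;W_1=a]=\delta_a(w)$, and $\PP_w(Z=1)\leq1/n$.
\item[(ii)] If $w_j=a$, then $\delta_a(w)\geq1/j$.
\item[(iii)] At $w$ we have $\delta_a=\mu_a+\sum_{x\neq a}\cL_x\delta_a$ and $h_a=\sum_{x\neq a}\cL_xh_a$.
\item[(iv)] $\cR_b\delta_a=\cL_a\tilde\delta_b$. In particular, $\mu_a\geq\cR_b\delta_a=\mu_b-\cR_bh_a$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $w_z=a$, and put $m(z)=d(w_{<z})\,d(w_{>z})\,h_a(w_{>z})$. By Lemma \ref{l:markov}, there are $\binom{n-1}{z-1}m(z)$ admissible labellings with $Z=z$.

Let $Y_a$ be the rightmost record carrying $a$, if there is one. When $z$ is a record, each record of $w_{>z}$ either has parent $z$ or is a record of $w$. So a labelling is admissible with $Y_a=z$ exactly when $z$ has the smallest of the first $z$ labels, both sides of $z$ are admissible, and no record of $w_{>z}$ carries $a$. Therefore
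\begin{equation}\label{e:record}
\PP_w(Y_a=z)=\binom nz\frac{m(z)}{d(w)}=\frac nz\,\PP_w(Z=z),
\end{equation}
which gives (i).

For (ii), take any admissible labelling. Let $z$ be the rightmost record carrying $a$ of its restriction to the sites $j,\ldots,n$. Both sides of $z$ are admissible, and no record of $w_{>z}$ carries $a$. The label of $z$ has rank at most $j$ among the first $z$ labels. Hence $d(w)\leq j\sum_{z:w_z=a}\binom nzm(z)=j\,d(w)\delta_a(w)$.

Statement (iii) holds because the records of $w$ are $Z$ and the records of $w_{<Z}$.

For (iv), use the mirror formula for the law of $\tilde Z$, and then \eqref{e:record} for $w_{>\tilde Z}$. We find that $d(w)\cR_b\delta_a(w)$ equals
\[
\sum_{\substack{y<z\\w_y=b,\ w_z=a}}\frac{(n-1)!}{(y-1)!\,(z-y)!\,(n-z)!}\;(d\,\tilde h_b)(w_{<y})\;d(w_{y+1}\cdots w_{z-1})\;(d\,h_a)(w_{>z}).
\]
The mirror computation gives the same sum for $d(w)\cL_a\tilde\delta_b(w)$.
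\end{proof}

\subsection{First estimates}
For $F\geq0$, define
\[
\|F\|_w=\sup_{i\geq0}\ \max_{\mathcal Q}\ (2q)^{-i}\mathcal QF(w),
\]
where $\mathcal Q$ runs over the products of $i$ operators equal to $\cL$ or $\cR$. This quantity is monotone and subadditive in $F$, and it involves only the factors of $w$. By Proposition \ref{p:id}(i) and its mirror version,
\begin{equation}\label{e:inv}
\cL\ell^{-1}\leq2q\,\ell^{-1},\qquad\cR\ell^{-1}\leq2q\,\ell^{-1}.
\end{equation}
By (iii) and (iv), $\cL\delta_a\leq\delta_a$ and $\cR\delta_a\leq q\mu_a\leq q\delta_a$. With Jensen's inequality, we obtain
\begin{equation}\label{e:norm}
\|\ell^{-s}\|_w=\ell(w)^{-s}\quad(0\leq s\leq1),\qquad\|\mu_a\|_w\leq\|\delta_a\|_w=\delta_a(w).
\end{equation}

In the next two lemmas the constants also depend on $\epsilon\in\,]0,1/2]$.

\begin{lem}\label{l:boost}
Let $E=\{v:\delta_b(v)<\epsilon\}$. Then $\|h_b\|_w\leq C\|\one_E\|_w^c$.
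\end{lem}
\begin{proof}
Let $E'=\{v:\mu_b(v)<\epsilon/(2q)\}$. On nonempty words, $q\mu_b\geq\cR\delta_b\geq\epsilon(1-\cR\one_E)$. The empty word belongs to $E$, so $\one_{E'}\leq\one_E+2\cR\one_E$. Iterating Proposition \ref{p:id}(iii) outside $E'$ gives
\[
h_b\leq\Big(1-\frac{\epsilon}{2q}\Big)^m+\sum_{i<m}\cL^i\one_{E'}.
\]
Thus $\|h_b\|_w\leq(1-\epsilon/(2q))^m+C(2q)^m\|\one_E\|_w$, and we optimize over $m$.
\end{proof}

\begin{lem}\label{l:ext}
Consider a set of words closed under taking factors. Suppose that $\delta_b\geq\epsilon$ on its words with $N\leq\ell\leq16q^2N$, where $N\geq1$. Then, on this set,
\[
\delta_b\geq\epsilon\ \text{ if }\ell\geq N,\qquad
\mu_b\geq\frac{\epsilon}{2q}\ \text{ if }\ell>16q^2N,\qquad
\|h_b\|_w\leq C\Big(\frac N{\ell(w)}\Big)^c.
\]
\end{lem}
\begin{proof}
We use induction on the length. Let $\ell(w)>16q^2N$. By \eqref{e:inv}, one step of $\cL$ or $\cR$ leads to a word with $\ell<N$ with probability at most $1/(8q)$. Hence $\mu_b\geq\cR\delta_b/q\geq\epsilon/(2q)$ at $w$, and
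\[
\delta_b\geq\mu_b+\epsilon\Big(1-\mu_b-\frac1{8q}\Big)\geq\epsilon.
\]
The last assertion follows from Lemma \ref{l:boost} and \eqref{e:norm}, since $\one_E\leq N/\ell$.
\end{proof}

For $B\subset A$ with $|B|\geq2$, put $\Delta_B=\sum_{b\in B}h_b+\sum_{b\notin B}\mu_b$.

\begin{lem}\label{l:tv}
For $1\leq k\leq|w|$, we have $\TV_k(\PP_w,\Pl_B)\leq(Ck)^k\|\Delta_B\|_w$.
\end{lem}
\begin{proof}
For a word $v$ and a letter $x$, consider the path that builds $vx$ from right to left. Its probability is $K_{vx}(w)$, and Lemma \ref{l:markov} gives
\begin{equation}\label{e:peel}
K_{vx}(w)=\EE_w\Big[\tbinom{Z-1}{|v|}\tbinom{n-1}{|v|}^{-1}K_v(w_{<Z});W_1=x\Big]\qquad(n=|w|>|v|).
\end{equation}
So $K_{vx}\leq\cL K_v$, and $|K_{vx}-K_{v'x}|\leq\cL|K_v-K_{v'}|$ when $|v|=|v'|$. The mirror inequalities hold for $xv$ and $\cR$. We also have $K_b=\mu_b$, and $|\mu_b-\mu_{b'}|\leq\cR\Delta_B$ for $b,b'\in B$ by Proposition \ref{p:id}(iv).

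Put $\eta=(2q)^k\|\Delta_B\|_w$. Removing letters from both ends, we get $K_v(w)\leq\eta$ for $v\in A^k\setminus B^k$. We also get $|K_v(w)-K_{v'}(w)|\leq\eta$ when $v,v'\in B^k$ differ in one letter. Thus the probabilities of any two paths of length $k$ on $B$ differ by at most $k\eta$. There are at most $q^kk!$ paths of length $k$, and the lemma follows.
\end{proof}

\section{Convergence to the Plancherel measure}\label{s:conv}

Set $\kappa=1/(q-2)$, $\gamma=1/(q-1)$ and $N_*=L^{q-1}$.

\subsection{Regular words}
For a word of length $n$, put $\zeta=Z/n$ and $\tilde\zeta=(n+1-\tilde Z)/n$. Lemma \ref{l:markov} gives, for $i<n$,
\begin{equation}\label{e:mom}
\big|\PP_w(\text{the labels }2,\ldots,i+1\text{ are left of }Z\mid Z)-\zeta^i\big|\leq i^2/n.
\end{equation}
The same holds on the right of $Z$, with $(1-\zeta)^i$. Both events depend only on the first $i+1$ steps of the path.

\begin{defn}
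A word $w$ is $(B,\eta)$-regular if $\|\Delta_B\|_w\leq\eta$ and $\ell(w)\geq1/\eta$.
\end{defn}

\begin{prop}\label{p:mom}
Let $r=|B|\geq2$, and fix $s\in[-\frac1{r-1},1]$ with $s>-1$. If $\eta$ is small enough and $w$ is $(B,\eta)$-regular, then for $b\in B$,
\[
\EE_w[\zeta^s;W_1=b]=\frac1{r+(r-1)s}+O\big(\log^{-3/2}(1/\eta)\big),\qquad
\PP_w\big(\tfrac14\leq\zeta\leq\tfrac12,\ W_1=b\big)\geq c.
\]
For $s>0$, the first estimate also holds for $\tilde\zeta$. The constants depend only on $q$ and $s$.
\end{prop}

The proof is in the Appendix. Given distinct letters $a,b$, we view the operators as kernels and define
\[
\cP^+(w,v)=\Big(\frac{\ell(v)}{\ell(w)}\Big)^{\kappa}\Big(\cR_b+\sum_{x\neq a}\cL_x\Big)(w,v),\qquad
\cP^-(w,v)=\Big(\frac{\ell(v)}{\ell(w)}\Big)^{-\gamma}\sum_{x\neq a}\cL_x(w,v).
\]
By Proposition \ref{p:id}, on nonempty words,
\begin{equation}\label{e:harm}
\delta_a\ell^{-\kappa}\geq\cP^+(\delta_a\ell^{-\kappa}),\qquad h_a\ell^{\gamma}=\cP^-(h_a\ell^{\gamma}).
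\end{equation}
The exponents satisfy $q-1+(q-2)\kappa=q$ and $q-(q-1)\gamma=q-1$. Proposition \ref{p:mom} therefore gives the following.

\begin{cor}\label{c:mass}
For small $\eta$, the kernel $\cP^+$ has total mass $1+O(\log^{-3/2}(1/\eta))$ at $(A\setminus\{a\},\eta)$-regular words. The same holds for $\cP^-$ at $(A,\eta)$-regular words. In both cases the factors $v$ with $1/5\leq\ell(v)/\ell(w)\leq1/2$ receive mass at least $c$.
\end{cor}

These errors are summable over dyadic scales, which yields a comparison principle.

\begin{lem}\label{l:comp}
For $c_0,C_0>0$, the following holds whenever $H$ is large enough. Let $0<N_0\leq N_1\leq\infty$ and $\rho=\max(N_0/\ell,\ell/N_1)$. Let $\cD$ be a set of words on which $\rho\leq1/H$. For $w\in\cD$, let $\cP(w,\cdot)$ be a measure on the proper factors of $w$ such that
\[
|\cP1(w)-1|\leq C_0\log^{-3/2}(1/\rho(w)),\qquad\cP\big(w,\{\ell\leq\ell(w)/2\}\big)\geq c_0.
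\]
Let $\partial\cD$ be the set of words outside $\cD$ charged by these measures, and let $F\geq0$. If $F\leq\cP F$ on $\cD$, then $F\leq2\sup_{\partial\cD}F$ on $\cD$. If $F\geq\cP F$ on $\cD$, then $F\geq\frac12\inf_{\partial\cD}F$ on $\cD$.
\end{lem}
\begin{proof}
Define $f$ by $f=1$ outside $\cD$ and $f=\cP f$ on $\cD$. By induction on the length, it suffices to show that $1/2\leq f\leq2$. Run the Markov chain with kernel $\cP/\cP1$ from $w$ until it leaves $\cD$. It spends on average at most $2/c_0$ steps in each dyadic range of $\ell$. The expected sum of $|\cP1-1|$ along the chain is thus $O(\log^{-1/2}H)$, which is at most $1/4$ for large $H$. Telescoping gives $|f(w)-1|\leq\frac14\max f$, where the maximum is over the factors of $w$. Hence $f\leq4/3$, and then $f\geq2/3$.
\end{proof}

\subsection{Growth of rare letters}
In the rest of this section all words are $L$-dense. This class is closed under taking factors. By Proposition \ref{p:id}(ii), $\delta_a\geq1/L$ whenever $\ell>L$. We first show that $\delta_a$ grows with an exponent larger than $\kappa$ when a second letter is rare.

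\begin{lem}\label{l:two}
There are $\kappa'>\kappa$, $\epsilon_0\in\,]0,1/2]$ and $H_0\geq1$, depending only on $q$, such that for $a\neq b$,
\[
\delta_a\geq\psi(\ell)\Big(1-\frac{\delta_b}{\epsilon_0}\Big),\qquad\text{where}\quad
\psi(\ell)=\epsilon_0\min\Big\{1,\frac1L\Big(\frac{\ell}{H_0L}\Big)^{\kappa'}\Big\}\one_{\ell>L}.
\]
\end{lem}
\begin{proof}
We claim that $\EE_w\zeta^\kappa$ and $\EE_w\tilde\zeta^\kappa$ exceed $\frac1{1+\kappa}+c$ when $w$ is long enough and $\delta_a(w),\delta_b(w)$ are small enough.

Suppose $q\geq4$, and take any weak limit of laws of $\zeta$ as $|w|\to\infty$. Apply Proposition \ref{p:id}(i) to $W_{i+1}$ and use \eqref{e:mom}. This shows that the limit satisfies $\EE(1-\zeta)^i\leq1/(i+1)$ for all $i$. One of these inequalities is strict, since $\sum_i\EE_w(1-\zeta)^i=\EE_w\zeta^{-1}\leq q$. As $\kappa<1$, we have $z^\kappa=1-\sum_{i\geq1}c_i(1-z)^i$ with all $c_i>0$. So the limit satisfies $\EE\zeta^\kappa>1/(1+\kappa)$. The claim follows by compactness and symmetry.

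Suppose $q=3$. Proposition \ref{p:id}(ii), applied to $W_2$, shows that $W_2$ contains $a$ or $b$ with probability at most $2\delta_a+2\delta_b$. Otherwise $W_2$ is a run, and the label $2$ is left of $Z$. So $\EE_w\zeta$ is close to $1$, and likewise $\EE_w\tilde\zeta$. This proves the claim.

Let $\mathcal M=\sum_{x\neq a,b}(\cL_x+\kappa\cR_x)$. By Proposition \ref{p:id}, $\delta_a\geq\mathcal M\delta_a$ and $\delta_b\geq\mathcal M\delta_b$. For $\ell>H_0L$ and $\ell'\leq\ell$,
\[
\psi(\ell')\geq\psi(\ell)\big((\ell'/\ell)^{\kappa'}-H_0^{-\kappa'}\big).
\]
Leaving out the letters $a,b$ removes a mass at most $\delta_a+\delta_b$ from each of $\cL$ and $\cR$. By the claim, we can thus choose $\kappa'$ close to $\kappa$, $\epsilon_0$ small and $H_0$ large so that $\mathcal M(\psi\circ\ell)\geq\psi(\ell)$ whenever $\ell>H_0L$ and $\delta_a,\delta_b<\epsilon_0$.

We now use induction on the length. The assertion is clear if $\ell\leq H_0L$, if $\delta_a\geq\epsilon_0$, or if $\delta_b\geq\epsilon_0$. In the remaining case, since $\psi$ is nondecreasing,
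\[
\delta_a\geq\mathcal M\delta_a\geq\mathcal M(\psi\circ\ell)-\frac{\psi(\ell)}{\epsilon_0}\mathcal M\delta_b\geq\psi(\ell)\Big(1-\frac{\delta_b}{\epsilon_0}\Big).\qedhere
\]
\end{proof}

\begin{prop}\label{p:sat}
If $\ell(w)\geq N_*$, then $\delta_a(w)\geq c$ for every letter $a$.
\end{prop}
\begin{proof}
Let $F=\delta_a(N_*/\ell)^\kappa$ and $\rho=\max(L/\ell,\ell/N_*)$. For a large constant $H$, let $\cD=\{\rho\leq1/H,\ F<1\}$. We first check that the words of $\cD$ are regular.

Let $w\in\cD$, and write $\ell,\rho$ for the values at $w$. Then
\[
\delta_a(w)<(\ell/N_*)^\kappa=L^{-1}(\ell/L)^\kappa.
\]
Fix $b\neq a$. Put $E=\{\delta_b<\epsilon_0/2\}$ and $t=\rho^{(\kappa'-\kappa)/(2\kappa')}$, so that $t\ell>L$. By Lemma \ref{l:two}, every factor $v$ of $w$ satisfies
\[
\one_E(v)\leq\frac{t\ell}{\ell(v)}+\frac{2\delta_a(v)}{\psi(t\ell)}.
\]
By \eqref{e:norm},
\[
\|\one_E\|_w\leq t+C(\ell/N_*)^\kappa+Ct^{-\kappa'}(L/\ell)^{\kappa'-\kappa}\leq C\rho^c.
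\]
Lemma \ref{l:boost} gives $\|h_b\|_w\leq C\rho^c$. Also $\|\mu_a\|_w\leq\rho^\kappa$ and $\ell\geq1/\rho$. So $w$ is $(A\setminus\{a\},C\rho^c)$-regular, with constants independent of $H$.

Let $\cP$ be the restriction of $\cP^+$ to the factors with $\ell>L$. This removes a mass at most $2\rho^\kappa$. By \eqref{e:harm}, $F\geq\cP F$. By Corollary \ref{c:mass}, Lemma \ref{l:comp} applies when $H$ is large. A word of $\partial\cD$ has either $F\geq1$, or $L<\ell<HL$. In the second case $\delta_a\geq1/L$ gives $F\geq H^{-\kappa}$. Therefore $F\geq H^{-\kappa}/2$ whenever $L<\ell\leq N_*/H$.

Put $N=N_*/(16q^2H)$. If $N>L$, we conclude with Lemma \ref{l:ext}. Otherwise $L$ is bounded in terms of $q$, and the bound $\delta_a\geq1/L$ suffices.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{t:pl}}
Let $\rho=N_*/\ell$. By Proposition \ref{p:sat} and Lemma \ref{l:ext},
\begin{equation}\label{e:reg}
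\text{every $L$-dense word with $\rho\leq1$ is $(A,C\rho^c)$-regular.}
\end{equation}
Apply Lemma \ref{l:comp} with $N_1=\infty$, $\cD=\{\ell\geq HN_*\}$, $\cP=\cP^-$ and $F=h_a(\ell/N_*)^\gamma$. Outside $\cD$ we have $F\leq H^\gamma$. Hence $h_a\leq CL\ell^{-\gamma}$ on all $L$-dense words. By \eqref{e:norm}, $\|\Delta_A\|_w\leq CL\ell(w)^{-\gamma}$, and Lemma \ref{l:tv} concludes the proof.\qed

\section{Optimality of the rate}\label{s:opt}

We prove the lower bound in Theorem \ref{t:pl}. Decreasing $L$ by a bounded factor, we may assume that $L=(q-1)M+1$ with $M\geq2$. Write $A=\{a,b_1,\ldots,b_{q-1}\}$, $B=A\setminus\{a\}$ and $b=b_{q-1}$. Note that $b\neq b_1$. In this section all words are factors of the periodic word
\begin{equation}\label{e:word}
\big(b_1^Mb_2^M\cdots b_{q-1}^Ma\big)^\infty,
\end{equation}
so they are $L$-dense. Let $j(w)$ be the minimum of $M$ and the position of the first $a$ in $w$, with $j(w)=M$ if there is no $a$.

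Each $a$ is preceded by $b$, except possibly at the site $1$. By Proposition \ref{p:id}(i) and (iv),
\begin{equation}\label{e:exact}
\mu_a(w)=\cR_b\delta_a(w)\ \text{ if }j(w)\geq2,\qquad\mu_a(w)\leq\cR_b\delta_a(w)+2/\ell(w)\ \text{ in all cases.}
\end{equation}
The site $\tilde Z$ is always the first of its run. Hence
\begin{equation}\label{e:j}
W_1=b\ \text{ and }\ \tilde Z>1\quad\Longrightarrow\quad j(w_{>\tilde Z})=M.
\end{equation}

\begin{lem}\label{l:B}
For $x\in B$ we have $\|h_x\|_w\leq C(L/\ell(w))^c$, and $\mu_x(w)\geq c$ if $\ell(w)\geq CL$.
\end{lem}
\begin{proof}
By Lemma \ref{l:ext}, it suffices to prove that $\delta_x(w)\geq(M/n)^2$ for $n=|w|\geq L$. This is clear if $w$ begins with $x$. Otherwise $w=uv$, where $u$ does not contain $x$ and $v$ begins with $x^M$.

Take any admissible labelling of $u$, and an admissible labelling of $v$ whose records all carry $x$. Any shuffle of the two is admissible, and $W_1=x$ if the label $1$ goes to $v$. By Lemmas \ref{l:run} and \ref{l:split}, this gives at least $(M/n)^2d(w)$ labellings.
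\end{proof}

\begin{lem}\label{l:base}
If $H$ is an integer and $\ell(w)\leq HL$, then $\delta_a(w)\leq2qH^2/j(w)$.
\end{lem}
\begin{proof}
We may assume $j(w)\geq2$. Let $n=|w|$, let $w_z=a$, and write $w=uav$ at this site. The word $u$ ends with at least $j(w)/2$ letters $b$, and $v$ begins with $\min(M,|v|)$ letters $b_1$.

Take a path to $u$ whose nonempty words all end with $b$, and a path to $v$ whose nonempty words all begin with $b_1$. Any shuffle of their labellings with a label for $z$ is admissible. Lemma \ref{l:run} and its mirror version give
\[
d(w)\geq\frac{n!}{|u|!\,|v|!}\,d(u)\,d(v)\,\frac{j(w)}{2|u|}\,\frac{M}{HL}.
\]
By \eqref{e:record} and $L\leq qM$, we get $\PP_w(Y_a=z)\leq2qH/j(w)$. There are at most $H$ such sites $z$.
\end{proof}

\begin{prop}\label{p:slow}
Let $\Psi(\ell)=\max(1,\ell/L)^\kappa$. If $\ell(w)\leq cN_*$, then $\delta_a(w)\leq C\Psi(\ell(w))/j(w)$.
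\end{prop}
\begin{proof}
Let $H$ be a large integer. Put
\[
F=\frac{j\,\delta_a}{\Psi(\ell)},\qquad N_1=N_*H^{-2/\kappa},\qquad\rho=\max\Big(\frac L\ell,\frac\ell{N_1}\Big),\qquad\cD=\{\rho\leq1/H,\ j\geq2\}.
\]
We prove by induction on the length that $F\leq4qH^2$ when $\ell\leq N_1/H$. Outside $\cD$, such words satisfy $F\leq2qH^2$, either by Lemma \ref{l:base} or because $j=1$.

Let $w\in\cD$. For any word $v$, if $\tilde Z=1$ and $W_1=b$, then all nonempty words of the path begin with $b$. So Lemma \ref{l:B} gives
\begin{equation}\label{e:exc}
\PP_v(\tilde Z=1,W_1=b)\leq h_{b_1}(v)\leq C(L/\ell(v))^c.
\end{equation}
Use \eqref{e:exact}, \eqref{e:j}, \eqref{e:exc} and the induction hypothesis. Every factor $v$ of $w$, including $w$, satisfies
\[
\mu_a(v)\leq\frac{4qH^2\Psi(\ell(w))}{M}+C\Big(\frac L{\ell(v)}\Big)^c\leq4q^2\Big(\frac{\ell(w)}{N_1}\Big)^\kappa+C\Big(\frac L{\ell(v)}\Big)^c.
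\]
By \eqref{e:norm} and Lemma \ref{l:B}, $w$ is $(B,C\rho^c)$-regular, with constants independent of $H$. The same argument applies to the factors of $w$ that lie in $\cD$.

On $\cD$, \eqref{e:exact} gives the equality $\delta_a=(\cR_b+\sum_{x\neq a}\cL_x)\delta_a$. The transitions of this kernel do not decrease $j$, except for the transition of $\cR_b$ with $\tilde Z=1$, which at most halves it. Let $\cP(u,v)$ be this kernel multiplied by $\Psi(\ell(v))/\Psi(\ell(u))$, with the weight of the exceptional transition doubled. Then $F\leq\cP F$ on $\cD$.

We have $\cP\geq\cP^+$, and by \eqref{e:exc} their masses differ by $O(\rho^c)$. For large $H$, Lemma \ref{l:comp} applies to the set of factors of $w$ lying in $\cD$. It gives $F(w)\leq4qH^2$.
\end{proof}

\begin{prop}\label{p:low}
If $j(w)=M$, then $h_a(w)\geq c\min(1,L\ell(w)^{-\gamma})$.
\end{prop}
\begin{proof}
The condition $j=M$ passes to prefixes. We first show that, for each fixed $H$,
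\begin{equation}\label{e:mid}
h_a\geq c(q,H)>0\qquad\text{if }j=M\text{ and }\ell\leq HN_*.
\end{equation}
For bounded $M$ this concerns finitely many words, none of which begins with $a$, and it follows from Lemma \ref{l:run}. So we may assume that $M$ is large. Proposition \ref{p:slow} then gives $h_a\geq1/2$ when $j=M$ and $\ell\leq c_1N_*$, for some $c_1>0$.

Let $n=|w|\geq CL$. By \eqref{e:peel}, Lemma \ref{l:B} and the bound $\PP_w(Z\leq tn)\leq qt$,
\[
\PP_w(W_1=b_1,W_2=b_1b)=K_{b_1b}(w)=\EE_w\Big[\frac{Z-1}{n-1}\,\mu_{b_1}(w_{<Z});W_1=b\Big]\geq c.
\]
On the event on the left, the label $2$ is right of $Z$. Thus $\EE_w[\frac{n-Z}{n-1};W_1=b_1]\geq c$. It follows that $W_1=b_1$ and $Z\leq(1-c)\ell(w)$ with probability at least $c$. By Proposition \ref{p:id}(iii), $h_a(w)\geq c\,h_a(v)$ for some prefix $v$ with $\ell(v)\leq(1-c)\ell(w)$. For large $M$ we have $c_1N_*>CL+1$, so a bounded number of iterations proves \eqref{e:mid}.

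Now let $\rho=N_*/\ell$, and restrict $\cP^-$ to the prefixes with $\ell>N_*$. By \eqref{e:inv}, this removes a mass at most $2q\rho^{1-\gamma}$. By \eqref{e:reg}, Lemma \ref{l:comp} applies to $\cD=\{j=M,\ \ell\geq HN_*\}$ and $F=h_a(\ell/N_*)^\gamma$. By \eqref{e:mid}, $F\geq c$ on $\partial\cD$, and hence $F\geq c/2$ on $\cD$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:pl}]
Let $w$ be the prefix of length $n$ of \eqref{e:word}. It begins with $b_1$, so $W_1=b$ implies $\tilde Z>1$. By \eqref{e:exact}, \eqref{e:j} and Proposition \ref{p:low},
\[
\mu_b(w)-\mu_a(w)=\cR_bh_a(w)\geq c\,\mu_b(w)\min(1,Ln^{-\gamma}).
\]
Either $\mu_b(w)\leq1/(2q)$, or this difference is at least $c\min(1,Ln^{-\gamma})$. In both cases the law of $W_1$ is at distance at least $c\min(1,Ln^{-\gamma})$ from the uniform law. Finally, $\TV_k\geq\TV_1$.
\end{proof}

\section*{Appendix: Proof of Proposition \ref{p:mom}}

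Put $\beta=1/(r-1)$, $k=\lceil\log^{6/7}(1/\eta)\rceil$ and $T=k^{7/4}$. Consider the measures
\[
\nu(dz)=z^{-1}\,\PP_w(\zeta\in dz,\ W_1=b),\qquad\nu_*(dz)=\beta z^{\beta-1}\,dz
\]
on $[0,1]$. Since $\int z^{1+s}d\nu_*=1/(r+(r-1)s)$, we have to show that $\int z^{1+s}d(\nu-\nu_*)=O(1/T)$.

By Proposition \ref{p:id}(i), $\nu$ has mass $\delta_b(w)\in[1-\eta,1]$. Under $\Pl_B$, the probability that $W_1=b$ and that the labels $2,\ldots,i+1$ are left of the label $1$ is
\[
\frac1r\prod_{m=1}^{i}\frac{r+(r-1)(m-1)}{r+(r-1)m}=\frac1{r+(r-1)i}=\int z^{i+1}d\nu_*.
\]
By Lemma \ref{l:tv} and \eqref{e:mom}, the moments of $\nu$ and $\nu_*$ of orders $0,\ldots,k$ differ by at most $(Ck)^k\eta$. This settles the cases $s=0$ and $s=1$. It also shows that $\nu\to\nu_*$ weakly as $\eta\to0$, which gives the second estimate of the proposition.

Let $0\leq t\leq T$, and let $X$ be the difference of two independent Poisson variables of mean $t/4$. With $\cos\theta=1-2z$, we have $e^{-tz}=\EE\cos(X\theta)$. The function $\cos(m\theta)$ is a polynomial in $z$ of degree $|m|$, and the absolute values of its coefficients sum to at most $6^{|m|}$. Moreover $\PP(|X|>k-2)\leq C(T/k^2)^{40}=Ck^{-10}$. Truncating at $|X|\leq k-2$ gives, for $i\in\{0,1,2\}$,
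\begin{equation}\label{e:lap}
\Big|\int z^ie^{-tz}\,d(\nu-\nu_*)\Big|\leq Ck^{-10}+6^k(Ck)^k\eta\leq Ck^{-10}.
\end{equation}

Now let $s\notin\{0,1\}$. Put $m=\lceil s\rceil\in\{0,1\}$ and $\sigma=m-s\in\,]0,1[$. Then
\[
z^{1+s}=\frac1{\Gamma(\sigma)}\int_0^\infty z^{1+m}e^{-tz}t^{\sigma-1}\,dt.
\]
By \eqref{e:lap}, the range $t\leq T$ contributes $O(Tk^{-10})$ to $\int z^{1+s}d(\nu-\nu_*)$. The integral over $t>T$ is at most $CT^{\sigma-1}z^me^{-Tz}$. The integral of this function against $\nu_*$ is $O(T^{-1-s-\beta})=O(1/T)$, because $s\geq-\beta$. By \eqref{e:lap}, its integral against $\nu$ is also $O(1/T)$. This proves the estimate for $\zeta$.

For $s>0$, we used \eqref{e:lap} only with $i\geq1$. This requires only the moments of positive order and the fact that the mass is at most $1$. Both are available for $\tilde\zeta$, since $\Pl_B$ is invariant under reversal of words. So the same proof applies to $\tilde\zeta$.\qed

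\end{document}
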